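# Density Waves in Freely Discharging Hoppers of Arbitrary Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze Lee's one-dimensional equations for granular flow with Bagnold friction, without expanding in the opening angle. For a class of friction laws that includes Bagnold's own, we give conditions under which a hopper of any angle has exactly one freely discharging steady flow. Its density gradient is infinite at the outlet. For general friction laws, we prove that such a flow is nonlinearly stable if all linear modes decay, and nonlinearly unstable if one grows. An algebraic inequality excludes dynamic waves. It is sharp for tubes, and tall silos that violate it are unstable. We also find the exact velocity of kinetic waves. Long hoppers of small half-angle $\theta$ are stable, and their discharge follows the Beverloo scaling with a correction of order $\theta^{2/3}$.

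## I. Introduction

Grains falling through a tube or a hopper often form traveling regions of high density [1,2,3]. Lee [4] described them by a quasi one-dimensional model based on Bagnold's law [5]. He distinguished kinetic waves, which carry existing fluctuations [6], from dynamic waves, which come from an instability. For hoppers he found the steady flow and the kinetic wave velocity to first order in the angle, and he left their stability open. Later studies of related models concentrated on uniform pipes [7,8].

The closest rigorous results come from gas dynamics and hydraulics. Bastin and Coron [9] and Hayat and Shang [10] gave sufficient conditions for the stability of smooth subsonic flows whose pressure is independent of the velocity. Ohnawa and Suzuki [11] recently treated frictionless nozzle flows that cross the sound speed smoothly. These results do not cover a freely discharging hopper. Its stress depends on the velocity, and it becomes sonic exactly at the outlet, where the profile has a square-root singularity.

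Here we treat this singular flow at finite angle. The main result, Result 6, decides its nonlinear stability from the zeros of one entire function, except in the marginal case. We also construct the flow and give explicit stable and unstable regimes. When shear and normal stress are proportional, as Lee assumed, the free discharge is stable at any angle provided that

$$u_{\rm out}^2\le \frac{gD}{\cos\theta\,(\mu+\sin\theta)} .$$

Here $u_{\rm out}$ is the exit speed, $D$ the grain diameter and $\mu$ the stress ratio.

The equations and the stability criterion are given in Sec. II A. Tubes and silos are treated in Sec. II B, and hoppers in Sec. II C. The nonlinear theory occupies Sec. III, and Sec. IV discusses consequences and limitations.

## II. Theoretical Approach

### A. Dynamic and kinetic waves

Let $z\in[0,L]$ be the depth and $W(z)>0$ the smooth width, with $W'=-2\tan\theta\le0$. Let $p$ be the volume fraction and $u>0$ the downward velocity, and put $n=Wp$ and $J=nu$. With the normalization of the steady hopper equation in Ref. [4], the model is

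$$n_t+J_z=0,\qquad J_t+G_z=S,\qquad G=MJ^2,\qquad S=gn-KJ^2, \tag{1}$$

$$M(n,z)=\frac1n+\frac{Dh}{n^2},\qquad K(n,z)=\frac{\cos\theta\,(f+h\sin\theta)}{n^2}.$$

Here $f(p)$ and $h(p)$ are Lee's $f_{xy}$ and $f_{xx}$. For now they are arbitrary smooth positive functions. Subscripts $n,z$ denote partial derivatives. Define

$$a=J^2M_n,\qquad b=2JM,\qquad s=g-J^2K_n,\qquad r=2JK .$$

The characteristic velocities are $c_\pm=b/2\pm\Lambda$, with $\Lambda^2=a+b^2/4$. A state is *subsonic* if $M_n>0$, so that $c_-<0<c_+$. It is *sonic* if $M_n=0$, a condition that does not involve $J$.

In a steady flow $J$ is constant. With a prime for $d/dz$ along the flow,

$$M'=gn/J^2-K,\qquad\text{or}\qquad an'=S-J^2M_z . \tag{2}$$

At the top we prescribe the load, $G(0,t)=G_0$. We consider two kinds of outlet.

* **Controlled outlet.** The steady flow is subsonic on $[0,L]$, and $J(L,t)$ is held fixed.
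* **Free outlet.** The steady flow is subsonic on $[0,L)$ and sonic at $L$, where $M_{nn}>0$ and $S<J^2M_z$. The boundary condition is the usual one for choked flow: $n(L,t)$ stays sonic.

At a free outlet, Eq. (2) shows that $a$ and $n-n(L)$ vanish like $\sqrt{L-z}$. In particular, $1/a$ is integrable.

Let $(\eta,j,\phi)e^{\lambda t}$ be a small perturbation of $(n,J,G)$. Then

$$j'=-\lambda\eta,\qquad \phi'=s\eta-(\lambda+r)j,\qquad \phi=a\eta+bj . \tag{3}$$

Integrate Eq. (3) upward from $(j,\phi)=(0,1)$ at a controlled outlet, or from $(j,\phi)=(1,b)$ at a free one. The function $\mathcal E(\lambda)=\phi(0)$ is entire, and its zeros are the eigenvalues. A zero with $\operatorname{Re}\lambda>0$ is a dynamic wave.

We now derive a condition that excludes such zeros. Put $P=\phi-bj/2$ and $E(z)=\exp(-\int_0^z s/a)$. Equation (3) gives

$$\big[E\operatorname{Re}(\bar jP)\big]'=-E\left\{\operatorname{Re}\lambda\,\big(a|\eta|^2+|j|^2\big)+\gamma|j|^2\right\},\qquad \gamma=r+\frac{b'}2+\frac{sb}{2a}. \tag{4}$$

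The derivative $b'=2JM'$ can be removed with Eq. (2), which leaves

$$\gamma=\frac{g\,(nM)_n-J^2M^2\,(K/M)_n}{JM_n}. \tag{5}$$

For an eigenfunction, $\operatorname{Re}(\bar jP)$ equals $-b|j|^2/2$ at the top and is nonnegative at either outlet. If $\gamma\ge0$ and $\operatorname{Re}\lambda\ge0$, integration of Eq. (4) forces $j(0)=0$. Since also $\phi(0)=0$, the eigenfunction vanishes.

**Result 1.** *If $\gamma\ge0$ along a steady flow with either outlet, then $\mathcal E$ has no zero with $\operatorname{Re}\lambda\ge0$.*

This is the counterpart of the condition of Ref. [10] for a velocity-dependent stress and a singular outlet. A related reduction is used for hydraulic shocks in Ref. [12].

For proportional stresses, $f=\mu h$, put $\kappa=\cos\theta\,(\mu+\sin\theta)$. Equation (5) becomes

$$\gamma=\frac{M+nM_n}{JM_n}\left(g-\frac{\kappa u^2}{D}\right). \tag{6}$$

The criterion is then simply $\kappa u^2\le gD$.

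### B. Density waves in vertical tubes

We next show that the criterion is sharp. Suppose that the top section $0\le z\le\ell$ is a vertical tube carrying a uniform subsonic flow with $\gamma<0$. Below it is any fixed steady flow with either outlet, or directly a controlled outlet. We let $\ell$ grow and use the long-domain argument of Refs. [13,14].

In the tube, Eq. (3) has solutions $(j,\phi)=(1,Z_\pm)e^{k_\pm z}$, where

$$k_\pm=\frac{s+b\lambda\pm\sqrt Q}{2a},\qquad Z_\pm=b-\frac{ak_\pm}\lambda,\qquad Q=4\Lambda^2\lambda^2+4a\gamma\lambda+s^2 .$$

The roots of $Q$ are distinct, because $a^2\gamma^2-\Lambda^2s^2=a(2ar\gamma-ar^2-s^2)<0$. Hence $Z_\pm$ do not extend to meromorphic functions on the plane.

The values of $(j,\phi)$ at the foot of the tube are entire in $\lambda$, never both zero, and independent of $\ell$. Write them as $C_+(1,Z_+)+C_-(1,Z_-)$. Neither $C_+Z_+$ nor $C_-Z_-$ vanishes identically, since otherwise one of $Z_\pm$ would be meromorphic.

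On the line $\operatorname{Re}\lambda=-a\gamma/(2\Lambda^2)>0$, the polynomial $Q$ is negative for large $|\operatorname{Im}\lambda|$. Choose such a point $\lambda_*$, not real, at which $C_\pm Z_\pm\ne0$. Near it write $-C_+Z_+/(C_-Z_-)=e^{\Theta(\lambda)}$. The equation $\mathcal E=0$ becomes

$$\frac{\sqrt{Q(\lambda)}}a-\frac{\Theta(\lambda)}\ell=\frac{2\pi i\,\mathsf n}\ell,\qquad \mathsf n\in\mathbb Z .$$

At $\lambda_*$ the function $\sqrt Q/a$ is imaginary and has a nonzero derivative. By Rouché's theorem, for large $\ell$ the left side maps a small fixed disc around $\lambda_*$ over a fixed disc centered on the imaginary axis. This gives the following.

**Result 2.** *If the uniform flow in the top section has $\gamma<0$, then for all large $\ell$ there are at least $\mathrm{const}\cdot\ell$ eigenvalues with $\operatorname{Re}\lambda>0$. In particular, a uniform subsonic tube with a controlled outlet is spectrally stable at every length if and only if $\gamma\ge0$.*

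For comparison, put $X=Dh/(Wp)$ and $m=ph'/h$, and take $f=\mu h$. A uniform flow is subsonic if $(m-2)X>1$, and it then has $\gamma\ge0$ exactly when $X\ge1$. In a periodic tube, stability is instead decided by Whitham's classical condition $c_-\le s/r\le c_+$ [15], which here reads $X\ge(m-1)^2/4$. Thus, for $m>3$ and $1\le X<(m-1)^2/4$, dynamic waves grow in the periodic tube but not in the open one.

### C. Density waves in hoppers

In Secs. II C 1 and II C 2 we take $f=\mu h$. We assume that $H=h/p^2$ is log-convex on $(0,p_m)$ and diverges at the finite packing limit $p_m$.

Bagnold's law $h\propto y^2$, with $y=[(p_m/p)^{1/3}-1]^{-1}$, is of this type, since $(\ln H)''=(12-4y+2y^2)/(9p^2)>0$.

#### 1. Steady flows

The sonic condition is $W=Dp^2H'(p)$. It has one root $p_s(W)$, which increases with $W$, and $M_{nn}>0$ there. Subsonic means $p>p_s$. We write $n_s(z)$ and $M_s(z)$ for the sonic values.

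The function $R=h/p^3$ is strictly log-convex and has a minimum $R_*$ at some $p_*$. This is the density of maximal flux in a tube. Write $h_*=h(p_*)$.

Consider a straight hopper with $0<\theta<\pi/2$, whose outlet width $W_o$ satisfies

$$W_o<Dh_*/p_* . \tag{7}$$

This says that $p_s(W_o)<p_*$, or equivalently that $X>1$ in the sonic state at the outlet. Define $e_s(z)$ by

$$g\,e_s=\left.\frac{K+M_z}{n}\right|_{n_s}=\frac{\kappa H}{p_sW^3}+2\tan\theta\left(\frac1{p_s^2W^3}+\frac{2H}{p_sW^4}\right). \tag{8}$$

By log-convexity, $H/W=H/(Dp_s^2H')$ decreases with $W$. Each term in Eq. (8) therefore decreases strictly with $W$, and $e_s'(z)>0$. We assume a load

$$G_0>M_s(0)/e_s(0). \tag{9}$$

Put $e=J^{-2}$. On the subsonic side $n$ is an increasing function of $M$, so Eq. (2) is a scalar equation for $M$ with $M(0)=eG_0$. Its right side and its initial value both increase with $e$. The bound $M'\le geWp_m$ excludes blow-up. For large $e$, a constant above $\max M_s$ is a lower barrier.

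It follows that the values of $e$ giving $M>M_s$ on $[0,L]$ form a half-line $e>e_c>0$. As $e\downarrow e_c$, the solutions decrease to a solution $M_c\ge M_s$ that touches $M_s$. Near a contact point $z_*$, the difference $y=M_c-M_s$ satisfies

$$y'=gn_s\,[e_c-e_s(z)]+[C_0\,s(z_*)+o(1)]\sqrt y,\qquad C_0>0 . \tag{10}$$

Contact at $z_*=0$ is impossible, because Eq. (9) would give $y'(0)<0$.

Now suppose that the contact is tangential, so that $e_c=e_s(z_*)$. Measure the distance $x$ from $z_*$ downward if $s(z_*)\le0$, and upward otherwise. Equation (10) gives

$$dy/dx\le-C_1x+\epsilon\sqrt y$$

for small $x$, with $C_1>0$ fixed and $\epsilon$ as small as we please. Hence $\sqrt y\le\epsilon x/2$, and then $dy/dx<0$, which contradicts $y\ge0$. This rules out every interior contact.

A tangential contact at $z_*=L$ is also excluded. It would give $g>J^2K/n=X\kappa u^2/D$, so that $s=g-\kappa u^2/D>0$ by Eq. (7), and the upward argument applies. Thus the only contact is at $L$, with $e_c<e_s(L)$. This is a free outlet.

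No other flux gives a free outlet. For $e>e_c$ the flow is subsonic at $L$. For $e<e_c$ the solution lies below $M_c$. If it first met $M_s$ at $L$, its slope there would be smaller than that of $M_c$, which would put it above $M_c$ just before $L$.

Finally, $n\ge n_s(z)\ge n_s(L)$, so the speed is largest at the outlet. With Eq. (6) and Result 1 we obtain the following.

**Result 3.** *Assume Eqs. (7) and (9). For every angle and length there is exactly one steady flow with a free outlet, with flux $J_c=e_c^{-1/2}$. A flow with a controlled outlet exists exactly for $0<J<J_c$, and it is unique. The free discharge has no eigenvalue with $\operatorname{Re}\lambda\ge0$ if $\kappa u_{\rm out}^2\le gD$.*

Unstable free discharges also exist, outside the range (7). For any $p>p_*$, a tube with $h/p<W/D<h'-2h/p$ carries a uniform subsonic flow with $\gamma<0$. End this tube with a smooth contraction compressed into a length $\epsilon$. Across it $M$ changes by $O(\epsilon)$, while $M_s\ge1/(Wp_m)$ grows without bound as $W$ decreases. The flow therefore becomes sonic at a point where $M_z$ is of order $1/\epsilon$. Cutting the wall there gives a free outlet, and Result 2 applies.

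#### 2. Narrow hoppers

Fix $W_o$ as in Eq. (7), a top width $W_i>W_o$, and a sufficiently large load. Let $\theta\to0$, so that $L\to\infty$. Define

$$J_0=W_o^{3/2}\sqrt{\frac g{\mu R_*}},\qquad \nu=\frac{R''(p_*)}{2R_*},\qquad \alpha=\frac{\mu p_*h_*}{Dh_*-W_op_*},$$

and try the flux $J^2=J_0^2(1+\Delta\theta^{2/3})$. Equation (2) reads

$$M_p\,p'=\frac{\kappa p}{W^2}\left[\frac{gW^3}{\kappa J^2}-R(p)\right]+O(\theta). \tag{11}$$

This describes slow passage through a fold, whose Airy scaling is classical [16].

For $W>W_o$, the limiting equation has an equilibrium $p_+>p_*$ with $R(p_+)=R_*(W/W_o)^3$. It is subsonic. This is clear if $p_s\le p_*$. Otherwise it follows from Eq. (7) and the decrease of $R(p_s)/W^3$ with $W$, which give $R(p_s)<R(p_+)$.

The equilibrium is attracting, and a large load gives $p(0)>p_+$. By Tikhonov's theorem [17], $p\to p_+$ at $W=W_o+\epsilon$ for each small $\epsilon>0$.

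Near the outlet put $p=p_*+\theta^{1/3}Y$ and $x=\theta^{1/3}(L-z)$. On bounded sets, Eq. (11) converges to

$$Y_x=\alpha\left(\nu Y^2+\Delta-6x/W_o\right). \tag{12}$$

For $W-W_o\le\epsilon$ and $|p-p_*|=O(\sqrt\epsilon)$, the exact equation has the same form, with coefficients changed by factors $1+O(\sqrt\epsilon)$ and a bounded remainder.

Let $Y_e=\sqrt{6x/(\nu W_o)}$. On the curves $Y=Y_e/2$ and $Y=2Y_e$, the slope $Y_x$ is respectively negative and positive, and of order $x$. The curves themselves have slope $O(x^{-1/2})$. The solution enters between them at $W=W_o+\epsilon$, so it stays between them down to a large fixed $x$.

Every limit as $\theta\to0$ is therefore a solution of Eq. (12) that is positive for large $x$. The substitution $Y=-\psi_x/(\alpha\nu\psi)$ gives Airy's equation, and positivity selects

$$\psi=\operatorname{Ai}\!\left[(6\alpha^2\nu/W_o)^{1/3}(x-\Delta W_o/6)\right].$$

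Let $-a_1\approx-2.338$ be the largest zero of $\operatorname{Ai}$, and set $\Delta_c=a_1(6/\alpha W_o)^{2/3}\nu^{-1/3}$.

* If $\Delta<\Delta_c$, the limit is finite down to $x=0$. The flow is then subsonic for small $\theta$, and $J<J_c$.
* If $\Delta>\Delta_c$, the limit tends to $-\infty$ at some $x>0$. Once $Y\le-Y_1$ with $Y_1$ large, Eq. (11) gives $Y_x\ge\mathrm{const}\cdot Y^2$ as long as $p>p_s$. The flow becomes sonic within a further distance $O(1/Y_1)$, before the outlet, and $J\ge J_c$.

Moreover, $\kappa u_{\rm out}^2/(gD)\to H'(p_s(W_o))/H'(p_*)<1$, so Result 3 applies.

**Result 4.** *In this limit the free discharge is*

$$J_c=J_0\left[1+\frac{a_1}{2\nu^{1/3}}\left(\frac{6\theta}{\alpha W_o}\right)^{2/3}+o(\theta^{2/3})\right], \tag{13}$$

*and for all sufficiently small $\theta$ it has no eigenvalue with $\operatorname{Re}\lambda\ge0$.*

The leading term has the two-dimensional Beverloo scaling [18]. Equation (13) also shows that the free discharge has no expansion in integer powers of the angle.

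#### 3. Kinetic waves

We return to general $f$, $h$ and $W$. Take a steady flow whose linear perturbations decay exponentially. Result 6 gives conditions for this. Consider a linear perturbation $(\delta n,\delta J)$ that starts below a depth $z_1$.

For $z<z_1$, integrate the linearized equations over all $t>0$. The net transport $\Phi=\int\delta J\,dt$ is independent of $z$. Suppose that $\Phi\ne0$, and put $w=\Phi^{-1}a\int\delta n\,dt$. Since $r+b'=2g/u$ by Eq. (2),

$$w'=(s/a)\,w-2g/u,\qquad w(0)=-b(0).$$

Multiplying the mass equation by $t$ shows that the mean arrival time $\bar t=\Phi^{-1}\int t\,\delta J\,dt$ satisfies $\bar t\,'=w/a$. Solving for $w$ gives the velocity $U=1/\bar t\,'$.

**Result 5.** *Above its source, a kinetic wave has the exact mean velocity*

$$U(z)=-\frac{a(z)E(z)}{b(0)+2g\int_0^z (E/u)\,dz'}<0 . \tag{14}$$

*It travels upward at every opening angle.*

Deep in a uniform tube with $s<0$, Eq. (14) tends to $s/r=dJ/dn$, which is Lee's velocity for tubes.

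## III. Nonlinear Evolution

In this section $f$, $h$ and $W$ are general. At a free outlet $c_-$ vanishes and $n'$ is infinite, so the usual theory of boundary value problems does not apply. We first remove both difficulties by a change of variables.

### A. Coordinates at the outlet

The steady profile is a smooth curve in the $(z,n)$ plane up to its end point, because $dz/dn=a/(S-J^2M_z)$ is smooth there. Choose a regular parametrization $(\zeta(\xi),\hat n(\xi))$, $0\le\xi\le1$, with $\zeta_\xi>0$ for $\xi<1$. At $\xi=1$ we have $\zeta_\xi=0$, $\zeta_{\xi\xi}<0$ and $\hat n_\xi<0$. By Eq. (2), the ratio $\tilde a=a/\zeta_\xi$ is smooth and positive on all of $[0,1]$.

Choose smooth $\chi,\psi$ with $\zeta_\xi\psi-\hat n_\xi\chi=1$ and with $\chi=0$ near $\xi=0$. We describe a perturbed flow by functions $v(\xi,t)$ and $j(\xi,t)$:

$$z=\zeta+\chi v,\qquad n=\hat n+\psi v,\qquad J=J_{\rm steady}+j .$$

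This is a partial hodograph transformation, a device also used for steady sonic lines [19]. The free outlet condition becomes $v(1,t)=0$. For a controlled outlet we simply take $\zeta=L\xi$ and $\chi=0$.

Equation (1) turns into

$$n_tz_\xi-n_\xi z_t+J_\xi=0,\qquad J_tz_\xi-J_\xi z_t+G_\xi=Sz_\xi . \tag{15}$$

These equations are smooth up to $\xi=1$.

Their solutions that are small in $C^2$ are true flows. Indeed, at a free outlet $n_t=z_t=a=0$, so Eq. (15) gives $J_\xi=0$ and $z_\xi(J_t+J^2M_z-S)=0$. Hence $z_\xi=0$ there. Since $z_{\xi\xi}<0$ nearby, $z_\xi>0$ for all $\xi<1$.

Linearizing Eq. (15) and using Eq. (2), we find

$$v_t+j_\xi=0,\qquad \zeta_\xi j_t+\phi_\xi=sv-r\zeta_\xi j,\qquad \phi=\tilde av+bj .$$

With $v=\zeta_\xi\eta$, the modes are exactly those of Eq. (3).

Define $q=(q_+,q_-)$ by $j=q_+-q_-$ and $\phi=c_+q_+-c_-q_-$. Then

$$\left(\frac{\zeta_\xi}{c_\pm}\,\partial_t+\partial_\xi\right)q_\pm=-Aq_++Bq_- ,$$

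$$2\Lambda A=\partial_\xi c_++r\zeta_\xi-s\zeta_\xi/c_+,\qquad 2\Lambda B=\partial_\xi c_-+r\zeta_\xi-s\zeta_\xi/c_- .$$

All coefficients are smooth, because $\zeta_\xi/c_-=-c_+/\tilde a<0$. Also $A+B=\zeta_\xi\gamma/\Lambda$.

The coefficient $\zeta_\xi/c_+$ still vanishes at a free outlet. We therefore tilt time by setting $\tau=t+\vartheta(\xi)$. Here $\vartheta$ vanishes outside a neighborhood of the outlet, $0\le\vartheta_\xi<c_+/\tilde a$, and $\vartheta_\xi(1)>0$. The new coefficients $\sigma_\pm=\zeta_\xi/c_\pm+\vartheta_\xi$ satisfy $\sigma_+>0>\sigma_-$ everywhere. The eigenvalues are unchanged.

Solving Eq. (15) for $q_\xi$ by the implicit function theorem gives

$$\sigma q_\tau+q_\xi=\mathcal Cq+\mathcal N(\xi,q,q_\tau),\qquad \sigma=\operatorname{diag}(\sigma_+,\sigma_-),\qquad \mathcal C=\begin{pmatrix}-A&B\\-A&B\end{pmatrix}, \tag{16}$$

where $\mathcal N$ is smooth and vanishes to second order. After a correction of $q_+$ near $\xi=0$ that is quadratic in $q_-$, the boundary conditions are exactly

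$$q_+=R_0q_-\ \ (\xi=0),\qquad q_-=R_1q_+\ \ (\xi=1). \tag{17}$$

Here $R_0=c_-(0)/c_+(0)$, so $|R_0|<1$. A controlled outlet has $R_1=1$, and a free outlet has $R_1=0$.

We prescribe small data in $H^3(0,1)$ at $\tau=0$. We call them *compatible* if $q$, $q_\tau$ and $q_{\tau\tau}$, computed from Eq. (16), satisfy Eq. (17). Small smooth disturbances made at $t=0$ in the interior are included, by taking the support of $\vartheta$ small.

For local existence, let $\mathcal N_w$ be the derivative of $\mathcal N$ in its last argument. The pair $(q,w=q_\tau)$ solves the quasilinear system

$$\sigma q_\tau+q_\xi=\mathcal Cq+\mathcal N(\xi,q,w),\qquad (\sigma-\mathcal N_w)w_\tau+w_\xi=(\mathcal C+\mathcal N_q)w .$$

It is smoothly diagonalizable and has noncharacteristic boundaries. For such systems, small compatible $H^2$ data give a unique solution, which continues as long as it remains small in $H^2$ (Appendix B of Ref. [20]). The difference $w-q_\tau$ solves a homogeneous linear problem with zero data, so it vanishes. This gives a solution of Eq. (16) in $H^3$.

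### B. Damping of short waves

The gain of a short wave during one round trip is

$$\rho=|R_0R_1|\exp\left(-\int_0^L\frac\gamma\Lambda\,dz\right).$$

We assume $\rho<1$. This is automatic for a free outlet, and it holds for a controlled outlet if $\gamma\ge0$. We prove a damping estimate of the type used in Ref. [21].

Let $N=\|q\|_{H^3}\le\delta$, and let $\|\cdot\|$ be the $L^2$ norm. Put $x=\partial_\tau^2q$ and $y=\partial_\tau^3q$. Equation (16) can be solved for either $q_\tau$ or $q_\xi$. Together with interpolation, this gives

$$N^2\le C(\|y\|^2+\|q\|^2),\qquad \|q_\tau\|+\|x\|\le\epsilon N+C_\epsilon\|q\| . \tag{18}$$

Derivatives of $q$ up to second order are $O(\delta)$ pointwise. As usual, the following computation is justified by approximation with smoother data.

Three $\tau$ derivatives of Eq. (16) give

$$(\sigma-\mathcal N_w)y_\tau+y_\xi=\mathcal Cy+O(\delta N)\quad\text{in }L^2 .$$

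Since $\sigma_+\ne\sigma_-$, a matrix $T=I+O(\delta)$ with first derivatives $O(\delta)$ diagonalizes $\sigma-\mathcal N_w$. The variable $\tilde y=Ty$ thus satisfies the linear system, with coefficients $\tilde\sigma_\pm=\sigma_\pm+O(\delta)$ and a remainder $O(\delta N)$. It satisfies Eq. (17) with $R_0,R_1$ changed by $O(\delta)$.

Multiply the two equations by $\omega_+\tilde y_+$ and $-\omega_-\tilde y_-$, where

$$\omega_+=\exp\Big[2\!\int_0^\xi(A-\epsilon_0)\Big],\qquad \omega_-=\omega_*\exp\Big[-2\!\int_0^\xi(B-\epsilon_0)\Big].$$

Because $\rho<1$, we can choose $\epsilon_0>0$ and $\omega_*$ so that $R_0^2<\omega_*$ and $R_1^2\omega_-(1)<\omega_+(1)$. Both boundary terms are then strictly dissipative. For $\mathcal L_0=\frac12\int(\omega_+\tilde\sigma_+\tilde y_+^2-\omega_-\tilde\sigma_-\tilde y_-^2)\,d\xi$ we obtain

$$\frac{d\mathcal L_0}{d\tau}\le-c\left(\|y\|^2+|y|_\partial^2\right)+\int(B\omega_++A\omega_-)\,y_+y_-\,d\xi+C\delta N^2, \tag{19}$$

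where $|y|_\partial^2$ is the sum of the squared boundary values.

The cross term is of lower order. We have $\partial_\xi x_\pm=-\sigma_\pm y_\pm+O(\|x\|+\delta N)$ in $L^2$. Hence

$$(\sigma_+-\sigma_-)\,y_+y_-=\partial_\tau(x_+\partial_\xi x_-)-\partial_\xi(x_+y_-)+O(\|x\|N+\delta N^2)\quad\text{in }L^1 .$$

Integrate by parts and use $|x|_\partial^2\le C\|x\|N$. The integral in Eq. (19) is then at most

$$dI/d\tau+\epsilon|y|_\partial^2+C_\epsilon\|x\|N+C\delta N^2,\qquad |I|\le C\|x\|N .$$

By Eq. (18), $\mathcal L=\mathcal L_0-I+C_1\|q\|^2$ is equivalent to $N^2$ for large $C_1$. For small $\delta$ it satisfies $d\mathcal L/d\tau\le-c\mathcal L+C\|q\|^2$. Therefore

$$N(\tau)^2\le Ce^{-c\tau}N(0)^2+C\int_0^\tau e^{-c(\tau-\tau')}\|q(\tau')\|^2\,d\tau' . \tag{20}$$

### C. Stability and instability

Let $\mathcal A$ generate the linearized evolution in $L^2$. Its domain consists of the $H^1$ functions satisfying Eq. (17). Its resolvent is compact, and its spectrum is the zero set of $\mathcal E$.

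Repeating Sec. III B for the linear equation, with $x=q$ and $y=q_\tau$, gives

$$\|e^{\tau\mathcal A}q\|_{H^1}\le Ce^{-c\tau/2}\|q\|_{H^1}+C(\tau)\|q\| .$$

We use Hennion's theorem [22]. It states that if $\|\mathsf T^kq\|_1\le\varrho_k\|q\|_1+C_k\|q\|_0$, and the unit ball of the first norm is precompact in the second, then $\mathsf T$ has essential spectral radius at most $\liminf\varrho_k^{1/k}$.

Thus $e^{\mathcal A}$ has essential spectral radius below one on the domain of $\mathcal A$. The same holds on $L^2$, since the resolvent conjugates the two operators. By Corollary IV.2.11 of Ref. [23], the growth bound $\omega$ of the semigroup is then either negative or equal to the largest real part of an eigenvalue.

We combine this with Duhamel's formula,

$$q(\tau)=e^{\tau\mathcal A}q(0)+\int_0^\tau e^{(\tau-\tau')\mathcal A}\sigma^{-1}\mathcal N\,d\tau',\qquad \|\mathcal N\|\le CN^2 . \tag{21}$$

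First suppose that $\mathcal E$ has no zero with $\operatorname{Re}\lambda\ge0$, so that $\omega<0$. Choose $0<\beta<\min(|\omega|,c/2)$ and let $Z(\tau)=\sup_{\tau'\le\tau}e^{\beta\tau'}N(\tau')$. Equation (21) gives $\|q\|\le Ce^{-\beta\tau}[N(0)+Z^2]$, and Eq. (20) then gives $Z\le C[N(0)+Z^2]$. By continuity, $Z\le2CN(0)$ for small data. The solution is therefore global and decays.

Next suppose that $\omega>0$. We follow the method of Guo and Strauss [24]. Let $\varphi$ be an eigenfunction with eigenvalue $\lambda$, where $\operatorname{Re}\lambda=\omega$, and take $\varphi$ real if $\lambda$ is real. Start from $q(0)=\epsilon\operatorname{Re}\varphi+O(\epsilon^2)$. The correction adjusts the first two derivatives of the incoming component at each end, so that the data are compatible.

Now let $Z(\tau)=\sup_{\tau'\le\tau}e^{-\omega\tau'}N(\tau')$. Since $\|e^{\tau\mathcal A}\|\le Ce^{3\omega\tau/2}$, Eqs. (21) and (20) give

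$$\|q-\epsilon\operatorname{Re}(e^{\lambda\tau}\varphi)\|\le C(\epsilon^2+Z^2)e^{2\omega\tau},\qquad Z\le C\epsilon+C(\epsilon^2+Z^2)e^{\omega\tau}.$$

Hence $Z\le2C\epsilon$ until $\epsilon e^{\omega\tau}$ reaches a small constant $\delta_0$ independent of $\epsilon$. Also $\|\operatorname{Re}(e^{\lambda\tau}\varphi)\|\ge ce^{\omega\tau}$, because $\operatorname{Re}\varphi$ and $\operatorname{Im}\varphi$ are independent when $\lambda$ is not real. At that time $\|q\|\ge c\delta_0-C'\delta_0^2$, which is positive for small $\delta_0$. We have proved the main result.

**Result 6.** *Let $f$, $h$ and $W$ be smooth and positive. Consider a steady flow with a free outlet, or with a controlled outlet and $\rho<1$.*

1. *If $\mathcal E$ has no zero with $\operatorname{Re}\lambda\ge0$, then linear perturbations decay exponentially. Every sufficiently small compatible perturbation gives a global solution of the full equations, with $\|q(\tau)\|_{H^3}\le Ce^{-\beta\tau}\|q(0)\|_{H^3}$ for some $\beta>0$.*
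2. *If $\mathcal E$ has a zero with $\operatorname{Re}\lambda>0$, then there are compatible perturbations, arbitrarily small in $H^3$, that reach a fixed size in $L^2$.*

*In particular, every flow with $\gamma\ge0$ is nonlinearly stable, including the narrow hoppers of Result 4. The tall, freely discharging silos of Result 2 are nonlinearly unstable.*

## IV. Discussion

We have extended Lee's first-order hopper theory to finite angles and settled its stability in terms of $\mathcal E$. The step that goes beyond Refs. [9–11] is the treatment of the singular outlet. In the coordinates of Sec. III A it becomes an ordinary absorbing boundary.

The results bear on several observations. Lee's simulations of open hoppers showed upward kinetic waves and no dynamic waves. Results 3–6 identify a regime of the continuum model with both properties. He also allowed that open systems might support dynamic waves, and Result 2 shows that tall silos can. Baxter et al. [2] saw the direction of the waves change with the angle. By Eq. (14), this cannot happen for the mean motion of kinetic waves above their source in a stable subsonic flow of this model. The exponent $2/3$ in Eq. (13) is a prediction that could be tested in long, narrow funnels.

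There are limitations. For nonuniform flows, $\gamma\ge0$ is only sufficient, and when it fails one must locate the zeros of $\mathcal E$. The marginal case, with the rightmost zeros on the imaginary axis, is not decided. We have not treated shocks, static friction, periodic hoppers, or the saturation of the instability. Finally, the results hold for Eq. (1) at every angle, but that equation assumes uniform fields across the width, which is realistic only for narrow hoppers.

## References

[1] T. Pöschel, J. Phys. I France **4**, 499 (1994).

[2] G. W. Baxter, R. P. Behringer, T. Fagert and G. A. Johnson, Phys. Rev. Lett. **62**, 2825 (1989).

[3] S. Hørlück and P. Dimon, arXiv:cond-mat/0010357.

[4] J. Lee, *Density waves in the flows of granular media*, arXiv:cond-mat/9306052.

[5] R. A. Bagnold, Proc. R. Soc. London A **225**, 49 (1954).

[6] M. J. Lighthill and G. B. Whitham, Proc. R. Soc. London A **229**, 281 (1955).

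[7] J. Lee and M. Leibig, J. Phys. I France **4**, 507 (1994).

[8] A. Valance and T. Le Pennec, Eur. Phys. J. B **5**, 223 (1998).

[9] G. Bastin and J.-M. Coron, Systems Control Lett. **104**, 66 (2017).

[10] A. Hayat and P. Shang, J. Math. Pures Appl. **153**, 187 (2021).

[11] M. Ohnawa and M. Suzuki, arXiv:2610.33951.

[12] A. Sukhtayev, Z. Yang and K. Zumbrun, arXiv:1810.01490.

[13] A. G. Kulikovskii, J. Appl. Math. Mech. **30**, 180 (1966).

[14] B. Sandstede and A. Scheel, Physica D **145**, 233 (2000).

[15] G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, 1974).

[16] E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations* (Plenum, 1980).

[17] A. N. Tikhonov, Mat. Sb. **31**, 575 (1952).

[18] W. A. Beverloo, H. A. Leniger and J. van de Velde, Chem. Eng. Sci. **15**, 260 (1961).

[19] Y. Hu and J. Li, arXiv:2101.00242.

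[20] G. Bastin and J.-M. Coron, *Stability and Boundary Stabilization of 1-D Hyperbolic Systems* (Birkhäuser, 2016).

[21] C. Mascia and K. Zumbrun, SIAM J. Math. Anal. **37**, 889 (2005).

[22] H. Hennion, Proc. Amer. Math. Soc. **118**, 627 (1993).

[23] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000).

[24] Y. Guo and W. A. Strauss, Comm. Pure Appl. Math. **48**, 861 (1995).
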